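\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\rr}{\boldsymbol{r}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\WW}{\boldsymbol{W}}
\newcommand{\TT}{\boldsymbol{\Theta}}
\newcommand{\HH}{\mathbf{H}}
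\newcommand{\VV}{\mathbf{V}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dert}{\frac{d}{dt}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\fine}{\hfill$\Box$\medskip}

\title{On the sharp vanishing viscosity limit of the\\ nonlocal Cahn-Hilliard-Brinkman system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The nonlocal Cahn-Hilliard-Brinkman (CHB) system models a binary fluid which separates into phases while it moves through a porous medium. As the viscosity $\nu$ tends to zero, it reduces to the nonlocal Cahn-Hilliard-Hele-Shaw (CHHS) system and the no-slip condition is lost. Della Porta and Grasselli proved convergence with any order below $\nu^{1/8}$, for constant coefficients and sufficiently regular kernels. Here we find the exact orders, in two and three dimensions, for all bounded initial data, all kernels in $W^{1,1}$, and viscosity and permeability depending on position and concentration. The velocity converges with order $\nu^{1/4}$. The concentration converges with order $\nu^{1/2}$, and it does so in the maximum norm for positive times. We identify the leading term of both errors. Each of them vanishes if and only if the limit flow does not slip along the boundary, and slip is generic in every domain and for every nontrivial kernel. We also prove uniqueness of weak solutions to the CHHS system with variable coefficients. This includes the model with degenerate mobility, for which the question was left open by Cavaterra, Frigeri and Grasselli.
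\end{abstract}

\section{Introduction}

Let two incompressible fluids of equal density fill a porous medium $\Omega\subset\R^d$, $d=2,3$, with boundary $\Gamma$. In a diffuse interface description, the unknowns are the difference $\ff$ of the relative concentrations and the averaged velocity $\uu$. If the free energy is nonlocal, as in \cite{GL}, they obey the nonlocal Cahn-Hilliard-Brinkman (CHB) system
\begin{equation}\label{CHB}
\begin{cases}
\ff_t+\nabla\cdot(\ff\uu)=\Delta\mu\\
\mu=a\ff-J*\ff+F'(\ff)\\
-\nu\nabla\cdot(m(x,\ff)\nabla\uu)+\eta(x,\ff)\uu+\nabla\pi=\mu\nabla\ff\\
\nabla\cdot\uu=0
\end{cases}
\end{equation}
in $\Omega\times(0,T)$. Here $J$ is the interaction kernel, $a(x)=\int_\Omega J(x-y)\,dy$, $F$ is a double well potential, $\pi$ is the pressure, $\nu m$ is the viscosity and $\eta$ is the permeability coefficient. For $\nu>0$ one prescribes
\begin{equation}\label{BC}
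\partial_{\nn}\mu=0,\quad \uu=\mathbf 0\quad\text{on }\Gamma\times(0,T),\qquad \ff(0)=\ff_0\quad\text{in }\Omega.
\end{equation}
For $\nu=0$, \eqref{CHB} is the nonlocal Cahn-Hilliard-Hele-Shaw (CHHS) system, and the condition $\uu=\mathbf 0$ must be relaxed to $\uu\cdot\nn=0$.

The limit $\nu\to0$ was studied in \cite{BCG} for the local Cahn-Hilliard equation, and by Della Porta and Grasselli \cite{DG} for \eqref{CHB}. The latter authors take bounded data, constant $m$ and $\eta$, and a kernel which is in $W^{2,1}$ or is radial and ``admissible''. They state that
\begin{equation}\label{old}
\sup_{t\le T}\|\ff_\nu(t)-\ff(t)\|_{H^1(\Omega)'}^2+\int_0^T\|\uu_\nu-\uu\|_{L^2(\Omega)}^2\,dt
\end{equation}
is $O(\nu)$ when the initial data agree. The proof overlooked the boundary layer, and the erratum \cite{Err} replaces $O(\nu)$ by $O(\nu^{\vartheta})$ for every $\vartheta<1/4$. This is the best bound for \eqref{old} that we are aware of. The layer itself is familiar from other problems. Mardal, Tai and Winther \cite{MTW} estimated it for the linear Brinkman equation in the plane. Kelliher, Temam and Wang \cite{KTW} resolved it for the Darcy-Brinkman-Boussinesq system in a flat channel, with smooth data and constant coefficients.

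Weak solutions to the nonlocal CHHS system are known to be unique when $\eta$ is constant (see \cite{DG}, and \cite{DGG} for the logarithmic potential). Cavaterra, Frigeri and Grasselli \cite{CFG} considered $\eta=\eta(\ff)$ with degenerate mobility. They proved weak-strong uniqueness, under an additional condition if $d=3$, and pointed out that uniqueness of weak solutions is open even for $d=2$.

In this paper we determine the size of both terms in \eqref{old}, with variable $m$ and $\eta$ and with $J\in W^{1,1}$ only. The first term is $O(\nu)$, as originally claimed in \cite{DG}. The second one is
\[
\frac{\sqrt\nu}{2}\int_0^T\!\!\int_\Gamma\sqrt{m/\eta}\;|\uu|^2\,dS\,dt+o(\sqrt\nu).
\]
Moreover, $(\ff_\nu-\ff)/\sqrt\nu$ is bounded in the maximum norm for positive times, and it converges to the solution of a linear problem. This solution is nonzero exactly when the boundary integral above is nonzero, which is the generic case. Along the way we settle the uniqueness question.

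We use the dual norm estimate of \cite{DG,FGG} and, as in \cite{CFG}, De Giorgi's theorem for the pressure. We observe that this theorem puts $\uu$ in a subcritical Morrey space. Campanato's method then gives $\uu\in L^2(0,T;L^\infty)$ for merely bounded data. For the layer we take the usual exponential profile, but we evaluate its amplitude and decay rate at the current point and not on $\Gamma$. A divergence-free field in the style of Kato \cite{Kato} shows that this profile is accurate to order $\sqrt\nu$, using only one derivative of $\uu$ and $\ff$.

Section \ref{s:main} contains the assumptions and the results. Existence and uniform bounds are obtained in Section \ref{s:ex}. Sections \ref{s:reg} and \ref{s:uniq} treat regularity and uniqueness for the CHHS system. The convergence rates are proved in Section \ref{s:conv}, and their optimality in Section \ref{s:opt}.

\section{Functional setup and main results}\label{s:main}

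\subsection{Notation}
Let $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $V_2=\{\zeta\in H^2(\Omega):\partial_{\nn}\zeta=0\}$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2(\Omega)$ product and norm of scalars, vectors or matrices, and $\|\cdot\|_q$ for the $L^q(\Omega)$ norm. The mean of $\psi$ is $\bar\psi$, and $\NN$ is the inverse of the Neumann operator $-\Delta$ on functions with zero mean. We norm $V'$ by
\[
\|\psi\|_\#^2=\|\nabla\NN(\psi-\bar\psi)\|^2+\bar\psi^2.
\]
The velocity spaces are
\[
\HH=\{\vv\in H^d:(\vv,\nabla\zeta)=0\ \ \forall\zeta\in V\},\qquad \VV=\HH\cap H^1_0(\Omega)^d .
\]
Functions on $\Omega$ are extended by zero in convolutions. The symbol $\wedge$ denotes the cross product, which is a scalar if $d=2$. We put $Q_\tau=\Omega\times(\tau,T)$, and we fix $\rho\in C^\infty(\oO)$, positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$.

Throughout, $T>0$ and $R>0$ are fixed, $\nu\in[0,1]$, and \emph{all initial data satisfy $\|\ff_0\|_\infty\le R$}. The constant $C$ depends only on $\Omega,J,F,m,\eta,R,T$. Further dependence is shown by a subscript.

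\subsection{Assumptions}
\begin{enumerate}
\item[(H0)] $\Omega\subset\R^d$, $d=2,3$, is a bounded, connected, smooth domain.
\item[(H1)] $J\in W^{1,1}(\R^d)$ is even.
\item[(H2)] $F\in C^{2,1}_{loc}(\R)$, and $F''(s)+a(x)\ge c_0>0$ on $\Omega\times\R$.
\item[(H3)] $m,\eta:\oO\times\R\to(0,\infty)$ are locally Lipschitz.
\end{enumerate}
These are in force unless otherwise stated. No growth condition on $F$ is needed. We set
\begin{gather*}
B(\ff)=a\ff+F'(\ff),\qquad A(\ff)=a+F''(\ff),\\
\bb(\ff)=\ff\nabla a-\nabla J*\ff,\qquad \bff(\ff)=\ff\,\nabla J*\ff-\tfrac12\ff^2\nabla a .
\end{gather*}
Then, as in \cite{DG,FGG},
\[
\nabla\mu=A(\ff)\nabla\ff+\bb(\ff),\qquad
\mu\nabla\ff=\bff(\ff)+\nabla\bigl(F(\ff)+\tfrac12a\ff^2-\ff\,J*\ff\bigr).
\]
By Young's inequality, $\bb$ is a bounded linear operator on each $L^q$. On bounded subsets of $L^\infty(\Omega)$, the map $\bff$ is bounded in $L^\infty$ and Lipschitz for the $L^2$ norm.

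\subsection{Statement of the main results}

\begin{definition}\label{def}
Let $\mathbf X=\VV$ if $\nu>0$ and $\mathbf X=\HH$ if $\nu=0$. A weak solution with datum $\ff_0$ is a pair
\[
\ff\in L^\infty(Q_0)\cap L^2(0,T;V)\cap H^1(0,T;V'),\qquad \uu\in L^2(0,T;\mathbf X),
\]
such that $\ff(0)=\ff_0$ and, a.e.\ in $(0,T)$,
\begin{align}
\langle\ff_t,\zeta\rangle+(\nabla\mu,\nabla\zeta)&=(\ff\uu,\nabla\zeta)&&\forall\zeta\in V,\label{w1}\\
\nu(m(\cdot,\ff)\nabla\uu,\nabla\ww)+(\eta(\cdot,\ff)\uu,\ww)&=(\bff(\ff),\ww)&&\forall\ww\in\mathbf X.\label{w2}
\end{align}
The viscous term is omitted if $\nu=0$.
\end{definition}

For bounded data, the weak solutions of \cite{DG} are of this type, see \cite[Proposition 2.1]{DG}. We first record existence.

\begin{proposition}\label{p:ex}
For each $\nu\in[0,1]$ and each $\ff_0$ there is a weak solution. Every weak solution satisfies
\begin{equation}\label{unif}
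\|\ff\|_{L^\infty(Q_0)}+\|\ff\|_{L^2(0,T;V)}+\|\uu\|_{L^\infty(0,T;\HH)}\le C.
\end{equation}
\end{proposition}

The solutions to the CHHS system have the following regularity.

\begin{proposition}\label{p:reg}
Let $(\ff,\uu)$ be a weak solution with $\nu=0$, and set
\[
\Lambda(t)=1+\|\uu(t)\|_\infty,\qquad Z(t)=\Lambda(t)\bigl(1+\|\nabla\ff(t)\|\bigr).
\]
Then $\ff$ is continuous on $\oO\times(0,T]$. For some $\alpha\in(0,1)$, with the same dependence as $C$, and for a.e.\ $t$,
\begin{equation}\label{reg1}
\Lambda(t)\le Ct^{-(1-\alpha)/2},\qquad \|\uu(t)\|_{H^1}\le CZ(t).
\end{equation}
In particular $\|\Lambda\|_{L^2(0,T)}+\|Z\|_{L^1(0,T)}\le C$. For all $\tau\in(0,T)$ and $q<\infty$,
\begin{equation}\label{reg2}
\|\Lambda\|_{L^\infty(\tau,T)}+\|\nabla\ff\|_{L^q(Q_\tau)}\le C_{\tau,q}.
\end{equation}
If $\ff_0$ is Lipschitz, then $\ff\in C(\oO\times[0,T])$, and \eqref{reg2} holds for $\tau=0$ with a constant depending also on $\|\nabla\ff_0\|_\infty$.
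\end{proposition}

This leads to uniqueness.

\begin{theorem}\label{t:uniq}
Any two weak solutions with $\nu=0$ satisfy
\begin{equation}\label{cd}
\|\ff_1-\ff_2\|_{C([0,T];V')}+\|\ff_1-\ff_2\|_{L^2(Q_0)}+\|\uu_1-\uu_2\|_{L^1(0,T;\HH)}\le C\|\ff_1(0)-\ff_2(0)\|_\#.
\end{equation}
Hence the CHHS system has exactly one weak solution. Estimate \eqref{cd} also holds in the following two settings.
\begin{enumerate}
\item[(i)] $\eta=\eta(x)$ is only measurable, bounded and bounded away from zero.
\item[(ii)] The solutions satisfy $|\ff|\le1$, and \eqref{w1}--\eqref{w2} are replaced by
\begin{align*}
\langle\ff_t,\zeta\rangle+(D(\ff)\nabla\ff-M(\ff)\nabla J*\ff,\nabla\zeta)&=(\ff\uu,\nabla\zeta),\\
(\eta(\ff)\uu,\ww)&=-((J*\ff)\nabla\ff,\ww).
\end{align*}
Here $D>0$ is continuous on $[-1,1]$, while $M$ and $\eta>0$ are Lipschitz on $[-1,1]$.
\end{enumerate}
\end{theorem}

Setting (i) is the one in which existence is proved in \cite{DG}. Setting (ii), with mobility $M$ and $D=MF''$, covers the weak solutions of \cite[Definition 3.1]{CFG}. (There $J\in W^{1,1}_{loc}$, but $J$ can be cut off away from $\Omega-\Omega$.)

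\medskip\noindent\textbf{The limit $\nu\to0$.}
From now on $(\ff,\uu)$ is the solution to the CHHS system with datum $\ff_0$. By $(\ff_\nu,\uu_\nu)$ we denote \emph{any} weak solution with $\nu\in(0,1]$ and datum $\ff_0^\nu$. Define
\begin{equation}\label{defE}
k=\sqrt{\frac{\eta(x,\ff)}{m(x,\ff)}},\qquad E=e^{-k\rho/\sqrt\nu},\qquad \rr=\uu_\nu-(1-E)\uu .
\end{equation}

\begin{theorem}\label{t:rate}
Let $\delta=\|\ff_0^\nu-\ff_0\|_\#$. Then
\begin{align}
\sup_{t\le T}\|\ff_\nu(t)-\ff(t)\|_\#^2+\int_0^T\|\ff_\nu-\ff\|^2\,dt&\le C(\delta^2+\nu),\label{rate1}\\
\int_0^T\|\uu_\nu-\uu\|^2\,dt&\le C(\delta+\sqrt\nu).\label{rate2}
\end{align}
If $m$ and $\eta$ depend only on $x$, then $\delta$ can be replaced by $\delta^2$ in \eqref{rate2}.

If $\ff_0^\nu=\ff_0$, then for every $\tau\in(0,T)$
\begin{equation}\label{rate3}
\|\ff_\nu-\ff\|_{L^\infty(Q_\tau)}+\|\nabla(\ff_\nu-\ff)\|_{L^2(Q_\tau)}+\|\rr\|_{L^2(Q_\tau)}+\sqrt\nu\,\|\nabla\rr\|_{L^2(Q_\tau)}\le C_\tau\sqrt\nu .
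\end{equation}
If in addition $\ff_0$ is Lipschitz, then \eqref{rate3} holds for $\tau=0$, with a constant depending also on $\|\nabla\ff_0\|_\infty$.
\end{theorem}

To describe the leading term of $\ff_\nu-\ff$, suppose that $\partial_s\eta$ is continuous. We look for
\[
\chi\in C([0,T];V')\cap L^2(Q_0),\qquad \zz\in L^2(Q_\tau)^d\quad\forall\tau>0,
\]
such that $\chi(0)=0$ and, for all $q\in H^2(\Omega)$, $\ww\in\HH$ and $\zeta\in V_2$,
\begin{align}
(\zz,\nabla q)&=\int_\Gamma k^{-1}\uu\cdot\nabla q\,dS,\label{l1}\\
(\eta\zz+\partial_s\eta\,\chi\uu,\ww)&=(\chi\nabla J*\ff+\ff\nabla J*\chi-\ff\chi\nabla a,\ww),\label{l2}\\
\dert(\chi,\zeta)-(A(\ff)\chi,\Delta\zeta)&=(\nabla J*\chi+\chi\uu+\ff\zz,\nabla\zeta)-\int_\Gamma k^{-1}\ff\,\uu\cdot\nabla\zeta\,dS.\label{l3}
\end{align}
Here $\eta$ and $\partial_s\eta$ are evaluated at $(x,\ff)$, and the identities hold in the sense of distributions on $(0,T)$. This is the linearized CHHS system, forced on the boundary by the slip velocity. We measure the slip by
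\[
\Sigma=\int_0^T\!\!\int_\Gamma k^{-1}|\uu|^2\,dS\,dt ,
\]
which is finite by \eqref{reg1}.

\begin{theorem}\label{t:sharp}
Let $\ff_0^\nu=\ff_0$. Then
\begin{equation}\label{exact}
\lim_{\nu\to0}\frac1{\sqrt\nu}\int_0^T\|\uu_\nu-\uu\|^2\,dt=\frac\Sigma2 .
\end{equation}
If $\partial_s\eta$ is continuous, then \eqref{l1}--\eqref{l3} has a unique solution, and
\[
\frac{\ff_\nu-\ff}{\sqrt\nu}\to\chi\quad\text{strongly in }C([0,T];V')\cap L^2(Q_0).
\]
Moreover, $\chi\equiv0$ if and only if $\Sigma=0$.
\end{theorem}

It remains to see that slip does occur. For $\phi\in C(\oO)$, let
\[
\mathcal C(\phi)=\int_\Gamma\nn\wedge\bff(\phi)\,dS .
\]

\begin{proposition}\label{p:gen}
If $\ff_0$ is Lipschitz and $\mathcal C(\ff_0)\neq0$, then $\Sigma>0$ for every $T>0$. Unless $J$ is a.e.\ constant on $\Omega-\Omega$, such data form an open and dense subset of $W^{1,\infty}(\Omega)$.
\end{proposition}

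\begin{remark}
If $J$ is constant on $\Omega-\Omega$, then $\bff=\mathbf 0$ and the fluid is at rest for every $\nu$. In all other cases the powers of $\nu$ in \eqref{rate1} and \eqref{rate2} are optimal, and so is the rate for $\ff_\nu-\ff$ in \eqref{rate3}. (For $\ff_\nu-\ff$ we assume here that $\partial_s\eta$ is continuous.) In particular, the bound $O(\nu)$ for \eqref{old} is false in general.
\end{remark}

\begin{remark}
We do not claim uniqueness for $\nu>0$, nor bounds which are uniform in $T$. The logarithmic potential with constant mobility is not covered.
\end{remark}

\section{Existence and uniform bounds}\label{s:ex}

Fix $\kappa=11/2$, so that $d+2<\kappa<6$. We will use the following maximum principle twice. Its point is that the constant does not depend on the drift.

\begin{lemma}\label{l:max}
Let $w\in L^2(t_0,T;V)\cap H^1(t_0,T;V')$, with $t_0\ge0$ and $w(t_0)\in L^\infty(\Omega)$, satisfy
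\[
\langle w_t,\zeta\rangle+(\mathsf a\nabla w+\bG,\nabla\zeta)=(h(w)\vv,\nabla\zeta)\qquad\forall\zeta\in V.
\]
Here $\mathsf a\ge c_0$ is bounded and measurable, $h$ is bounded and continuous, $\vv\in L^2(t_0,T;\HH)$ and $\bG\in L^\kappa(Q_{t_0})^d$. Then $w$ is bounded. Suppose also that, for some $L,\ep\ge0$ and every interval $I\subset(t_0,T)$,
\begin{equation}\label{hypG}
\|\bG\|_{L^\kappa(\Omega\times I)}\le L\bigl(\ep+\|w\|_{L^\infty(\Omega\times I)}\bigr).
\end{equation}
Then
\[
\|w\|_{L^\infty(Q_{t_0})}+\|w\|_{L^2(t_0,T;V)}\le c\,(\|w(t_0)\|_\infty+\ep),\qquad c=c(\Omega,T,c_0,L).
\]
\end{lemma}

\noindent\emph{Proof.}
Let $I=(t_1,t_2)$ with $w(t_1)$ bounded, and let $l\ge\|w(t_1)\|_\infty$. Take $\zeta=(w-l)_+$. The right-hand side vanishes, because $h(w)\nabla\zeta$ is a gradient. Put $D_l=\{w>l\}\cap(\Omega\times I)$ and $q=2(d+2)/d$. The embedding $L^\infty(I;H)\cap L^2(I;V)\subset L^q(\Omega\times I)$ gives, for $l'>l$,
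\[
(l'-l)|D_{l'}|^{1/q}\le c\|\bG\|_{L^2(D_l)}\le c\|\bG\|_{L^\kappa(\Omega\times I)}|D_l|^{\frac12-\frac1\kappa}.
\]
The number $\lambda=\frac12-\frac1\kappa-\frac1q=\frac1{d+2}-\frac1\kappa$ is positive. Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS}, applied to $w$ and $-w$, therefore yields
\[
\|w\|_{L^\infty(\Omega\times I)}\le\|w(t_1)\|_\infty+c|I|^\lambda\|\bG\|_{L^\kappa(\Omega\times I)}.
\]
Thus $w$ is bounded. Under \eqref{hypG}, we absorb the last term when $cL|I|^\lambda\le\frac12$, and we iterate over finitely many such intervals. The choice $\zeta=w$ then gives the bound in $L^2(t_0,T;V)$.\fine

\subsection*{Proof of Proposition \ref{p:ex}}
Lemma \ref{l:max} applies to any weak solution, with $\mathsf a=A(\ff)$, $\bG=\bb(\ff)$ and $\ep=0$. It gives the first two bounds in \eqref{unif}. The third follows from \eqref{w2} with $\ww=\uu$.

For existence, let $h_K$ be the truncation at levels $\pm K$. Given $\phi\in L^2(Q_0)$, put $\phi_K=h_K(\phi)$. Let $\vv$ be the Lax-Milgram solution of \eqref{w2} with $\phi_K$ in place of $\ff$, and let $w$ solve the linear problem
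\[
\langle w_t,\zeta\rangle+(A(\phi_K)\nabla w+\bb(\phi_K),\nabla\zeta)=(\phi_K\vv,\nabla\zeta),\qquad w(0)=\ff_0.
\]
The range of $\phi\mapsto w$ is bounded in $L^2(0,T;V)\cap H^1(0,T;V')$, hence relatively compact in $L^2(Q_0)$. The map is continuous, by the energy estimates for differences and dominated convergence in the coefficients. Schauder's theorem gives a fixed point $w$. By Lemma \ref{l:max}, $\|w\|_{L^\infty(Q_0)}\le cR$ with $c$ independent of $K$. For $K>cR$ we have found a weak solution. The same proof works for $\eta$ as in Theorem \ref{t:uniq}(i).\fine

\section{Regularity for the CHHS system}\label{s:reg}

\subsection*{Proof of Proposition \ref{p:reg}}
Write $\eta=\eta(x,\ff)$ and $\bff=\bff(\ff)$. For a.e.\ $t$ there is $p\in V$ with zero mean such that
\begin{equation}\label{darcy}
\eta\uu+\nabla p=\bff,\qquad \|p\|_V+\|\bff\|_\infty\le C.
\end{equation}

We first reduce to interior estimates by reflection. Fix a small $r_0\in(0,1]$. To each $x_0\in\oO$ we attach a map $\Phi:B_{r_0}\to\oO$ with $\Phi(0)=x_0$. If $\operatorname{dist}(x_0,\Gamma)\ge2r_0$, it is a translation. Otherwise
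\[
\Phi(y)=X(y')-|y_d+\rho(x_0)|\,\nn(X(y')),
\]
where $X$ parametrizes $\Gamma$ near the point closest to $x_0$. On each side of the hyperplane $y_d=-\rho(x_0)$, the map $\Phi$ is a diffeomorphism with bounds uniform in $x_0$. Since $\partial_d\Phi$ is orthogonal to the other derivatives, both
\[
\gamma=|\det D\Phi|\qquad\text{and}\qquad\mathsf G=\gamma\,(D\Phi^TD\Phi)^{-1}
\]
are Lipschitz across that hyperplane. They are also uniformly positive. For scalars set $\hat w=w\circ\Phi$, and for vector fields set $\hat\ww=\gamma(D\Phi)^{-1}\ww\circ\Phi$. Given $\zeta\in C_c^\infty(B_{r_0})$, the function $x\mapsto\sum_{\Phi(y)=x}\zeta(y)$ belongs to $V$. Using it as a test function we obtain, in $B_{r_0}$,
\begin{equation}\label{refl}
\nabla\cdot\bigl(\hat\eta^{-1}(\mathsf G\nabla\hat p-\hat\bff)\bigr)=0,\qquad
\gamma\hat\ff_t=\nabla\cdot\bigl(\hat A\,\mathsf G\nabla\hat\ff+\hat\bb-\hat\ff\hat\uu\bigr).
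\end{equation}
Below, $[g]_D=(|D|^{-1}\int_D|g|^2)^{1/2}$.

\medskip\noindent\emph{Step 1: a Morrey bound for $\uu$.}
De Giorgi's theorem \cite[Theorem 8.24]{GT}, applied to the first equation in \eqref{refl}, gives $\|p\|_{C^\alpha(\oO)}\le C$ for some $\alpha\in(0,1)$. Let $h$ be Lipschitz and supported in $B_r(x_0)$. Since $\uu$ is orthogonal to $\nabla((p-p(x_0))h^2)$, \eqref{darcy} gives
\[
\int_\Omega\eta|\uu|^2h^2=\int_\Omega h^2\uu\cdot\bff+2\int_\Omega(p-p(x_0))\,h\,\uu\cdot\nabla h .
\]
Therefore
\begin{equation}\label{cacc}
\|h\uu\|\le C\bigl(\|h\|+r^\alpha\|\nabla h\|\bigr).
\end{equation}
Taking for $h$ a cutoff function, we find for a.e.\ $t$
\begin{equation}\label{morrey}
[\hat\uu(t)]_{B_r}\le Cr^{\alpha-1},\qquad 0<r\le r_0.
\end{equation}

\noindent\emph{Step 2: H\"older continuity of $\ff$.}
By \eqref{refl}, the bounded function $w=\gamma\hat\ff$ solves
\begin{equation}\label{par}
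w_t=\nabla\cdot(\mathsf A\nabla w+\bg),\qquad \mathsf A=\gamma^{-1}\hat A\,\mathsf G,\qquad |\bg|\le C(1+|\hat\uu|).
\end{equation}
Fix $t\in(0,T]$ and put $\ell=\min\{r_0,\sqrt t\}$. For $r\le\ell$ let $P_r=B_r\times(t-r^2,t)$ and $e(r)=\inf_{c\in\R}[w-c]_{P_r}$. Let $h$ solve $h_t=\nabla\cdot(\mathsf A\nabla h)$ in $P_r$, with $h=w$ on the parabolic boundary. The energy estimate, Poincar\'e's inequality and \eqref{morrey} give
\[
[w-h]_{P_r}\le Cr[\bg]_{P_r}\le Cr^\alpha.
\]
By the De Giorgi-Nash-Moser theorem \cite[Chapter VI]{Li}, there is $\alpha_0>0$ such that
$\operatorname{osc}_{P_{\theta r}}h\le C\theta^{\alpha_0}[h-c]_{P_r}$ for all $\theta\le\frac12$ and $c\in\R$. Hence
\[
e(\theta r)\le C\theta^{\alpha_0}e(r)+C_\theta r^\alpha .
\]
Fix $0<\beta<\min\{\alpha,\alpha_0\}$, choose $\theta$ with $C\theta^{\alpha_0}\le\frac12\theta^\beta$, and iterate. This gives $e(r)\le C(r/\ell)^\beta$. As $\gamma$ is Lipschitz and positive, the same bound holds for $\hat\ff$. The point $(x_0,t)$ is arbitrary, so Campanato's criterion \cite[Chapter IV]{Li} shows that $\ff$ is continuous on $\oO\times(0,T]$ and that
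\begin{equation}\label{hold}
|\ff(x,t)-\ff(x',t)|\le C(|x-x'|/\ell)^\beta .
\end{equation}

\noindent\emph{Step 3: boundedness of $\uu$.}
The force $\bff$ need not be H\"older continuous. However, it is so at any given point after a gradient is subtracted. Fix $t$ and a Lebesgue point $x_0\in\Omega$ of $\uu(t)$. Put $s_0=\ff(x_0,t)$ and $q=p-s_0J*\ff+\frac12s_0^2a$. Then
\[
\eta\uu+\nabla q=\bff_0:=(\ff-s_0)\nabla J*\ff-\tfrac12(\ff^2-s_0^2)\nabla a .
\]
With $\mathsf M=\hat\eta^{-1}\mathsf G$ we thus have $\nabla\cdot(\mathsf M\nabla\hat q-\hat\eta^{-1}\hat\bff_0)=0$. By \eqref{hold},
\[
|\mathsf M(y)-\mathsf M(0)|+|\hat\bff_0(y)|\le C(|y|/\ell)^\beta .
\]
Let $N(r)=[\nabla\hat q]_{B_r}$ and $o(r)=\inf_{\boldsymbol c\in\R^d}[\nabla\hat q-\boldsymbol c]_{B_r}$. Let $h$ solve $\nabla\cdot(\mathsf M(0)\nabla h)=0$ in $B_r$, with $h=\hat q$ on $\partial B_r$. Then
\[
[\nabla\hat q-\nabla h]_{B_r}\le C(r/\ell)^\beta(N(r)+1).
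\]
By the interior estimates for constant coefficients, the mean oscillation of $\nabla h$ on $B_{\theta r}$ is at most $C\theta$ times that on $B_r$. So, for a small fixed $\theta$,
\[
o(\theta r)\le\tfrac12o(r)+C(r/\ell)^\beta(N(r)+1).
\]
Take $\lambda\in(0,1)$, $\ell_j=\theta^j\lambda\ell$ and $N_n=\max_{j\le n}N(\ell_j)$. Summing the last inequality, and comparing the means of $\nabla\hat q$ on consecutive balls, we get
\[
N_n\le N(\ell_0)+C\sum_{j\le n}o(\ell_j)\le CN(\ell_0)+C\lambda^\beta(N_n+1).
\]
Fix $\lambda$ so small that the last term can be absorbed. By \eqref{morrey}, $N_n\le C\ell^{\alpha-1}$ for all $n$. Hence $|\uu(x_0,t)|\le C\ell^{\alpha-1}$, which is the first bound in \eqref{reg1}.

\medskip\noindent\emph{Step 4: derivatives.}
Gradients of Lipschitz functions are bounded and curl free. Hence, in the sense of distributions,
\[
\curl(\eta\uu)=\curl\bff=\nabla\ff\wedge(\nabla J*\ff-\ff\nabla a).
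\]
No second derivative of $J$ appears. Since $\eta^{-1}\in V\cap L^\infty$ and $\eta\uu\in L^\infty$, we have
\[
\curl\uu=\eta^{-1}\curl\bff+\nabla(\eta^{-1})\wedge\eta\uu,\qquad\text{so that}\qquad\|\curl\uu\|\le CZ.
\]
A field $\uu\in\HH$ with $\curl\uu\in L^2$ belongs to $H^1$, and $\|\uu\|_{H^1}\le C(\|\uu\|+\|\curl\uu\|)$ (see \cite[Chapter I, \S3]{GR}). This completes the proof of \eqref{reg1}.

For times larger than $\tau/2$, the field $\bg$ in \eqref{par} is now bounded, and $\mathsf A$ is H\"older continuous in space, uniformly in time. For such coefficients and every $q<\infty$, the $L^q$ norm of $\nabla w$ on a backward cylinder is controlled by the $L^q$ norms of $w$ and $\bg$ on a larger one. This is the local form of the $L^q$ theory in \cite{Kr}. A finite covering gives \eqref{reg2}.

Finally, let $\ff_0$ be Lipschitz and set $\ff(t)=\ff_0$ for $t<0$. Then \eqref{par} holds on $(-1,T)$, if we take the bounded field $\bg=-\mathsf A\nabla w$ for $t<0$. Steps 2--4 now apply with $\ell=r_0$ for every $t\in[0,T]$, and they give the last assertion.\fine

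\section{Continuous dependence and uniqueness}\label{s:uniq}

We begin with an inequality which will also be used for $\nu>0$. Let $(\ff_1,\uu_1)$ be a weak solution for some $\nu\in[0,1]$, and let $(\ff,\uu)$ be one for $\nu=0$. Set
\[
\psi=\ff_1-\ff,\qquad\vv=\uu_1-\uu,\qquad\xi=\NN(\psi-\bar\psi).
\]
The mean $\bar\psi$ is constant in time. Testing the difference of the equations \eqref{w1} with $\xi$, we get
\[
\frac12\dert\|\psi\|_\#^2+(B(\ff_1)-B(\ff),\psi-\bar\psi)=(\nabla J*\psi+\psi\uu+\ff_1\vv,\nabla\xi).
\]
By (H2) and \eqref{unif}, the second term is at least $c_0\|\psi\|^2-C|\bar\psi|\|\psi\|$. Thus
\begin{equation}\label{dual}
\frac12\dert\|\psi\|_\#^2+c_0\|\psi\|^2\le C\|\psi\|\|\psi\|_\#+|(\psi\uu,\nabla\xi)|+|(\ff_1\vv,\nabla\xi)|.
\end{equation}
We recall that $\|\nabla\xi\|\le\|\psi\|_\#$ and $\|\nabla\xi\|_{H^1}\le C\|\psi\|$.

\subsection*{Proof of Theorem \ref{t:uniq}}
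Let both solutions have $\nu=0$. From \eqref{w2},
\[
(\eta(\cdot,\ff_1)\vv,\vv)=\bigl(\bff(\ff_1)-\bff(\ff)-(\eta(\cdot,\ff_1)-\eta(\cdot,\ff))\uu,\vv\bigr),
\]
so that $\|\vv\|\le C\Lambda\|\psi\|$. The right-hand side of \eqref{dual} is then at most $C\Lambda\|\psi\|\|\psi\|_\#$, and
\[
\dert\|\psi\|_\#^2+c_0\|\psi\|^2\le C\Lambda^2\|\psi\|_\#^2 .
\]
Since $\|\Lambda\|_{L^2(0,T)}\le C$, Gronwall's lemma gives \eqref{cd}.

In case (i) we have $\|\vv\|\le C\|\psi\|$. Step 1 of Section \ref{s:reg} does not use any regularity of $\eta$. Hence \eqref{cacc}, a partition of unity and density give
\[
\|h\uu\|\le Cr^\alpha\|\nabla h\|+C_r\|h\|\qquad\forall h\in V,
\]
for all small $r>0$. Apply this to the components of $\nabla\xi$ and fix $r$ small. We obtain $|(\psi\uu,\nabla\xi)|\le\frac{c_0}4\|\psi\|^2+C\|\psi\|\|\psi\|_\#$, and Gronwall's lemma applies again.

In case (ii), take
\[
A=D(\ff),\qquad B(s)=\int_0^sD,\qquad \bb=-M(\ff)\nabla J*\ff,\qquad \bff=\ff\,\nabla J*\ff,
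\]
and replace $a$ by $0$ in Step 3. Steps 1--3 are unchanged, because they use only that $A$ lies between two positive constants and that $\bb$ is bounded. So $\|\Lambda\|_{L^2(0,T)}\le C$. In the derivation of \eqref{dual}, the term $\nabla J*\psi$ becomes $\bb(\ff)-\bb(\ff_1)$, whose norm is still at most $C\|\psi\|$. We conclude as before.\fine

\section{Convergence of solutions as $\nu\to0$}\label{s:conv}

Put $\ep=\sqrt\nu$ and $\psi=\ff_\nu-\ff$. We write $m,\eta$ for the coefficients evaluated at $(x,\ff)$, and $m_\nu,\eta_\nu$ for those evaluated at $(x,\ff_\nu)$. The functions in \eqref{defE} satisfy
\begin{equation}\label{propE}
\begin{gathered}
C^{-1}\le k\le C,\qquad|\nabla k|\le C(1+|\nabla\ff|),\\
\ep\nabla E=-E(k\nabla\rho+\rho\nabla k),\qquad\rho E\le C\ep .
\end{gathered}
\end{equation}
For $t>0$ and $h\in W^{1,1}(\Omega)$ we also have
\begin{equation}\label{layer}
\frac1\ep\int_\Omega E|h|\le C\|h\|_{W^{1,1}},\qquad \lim_{\ep\to0}\frac1\ep\int_\Omega Eh=\int_\Gamma\frac hk\,dS .
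\end{equation}
The inequality follows from the trace theorem on the level sets of $\rho$ near $\Gamma$. For smooth $h$ the limit is computed in normal coordinates, using the continuity of $k$, and the general case follows by density. The same statements hold for $E^2$, with $2k$ in place of $k$.

\subsection{The boundary layer}
Define
\[
\sigma=\frac{\ep(1-E)}k,\qquad S_{ij}=u_i\partial_j\rho-u_j\partial_i\rho,\qquad\Theta_i=\sum_j\partial_j(\sigma S_{ij}).
\]

\begin{lemma}\label{l:layer}
For a.e.\ $t$ we have $\TT\in\HH$ and
\begin{align}
\|\TT-E\uu\|&\le C\ep Z,\label{theta}\\
\|\rr\|+\ep\|\nabla\rr\|&\le C(\ep Z+\Lambda\|\psi\|).\label{key}
\end{align}
If $m$ and $\eta$ depend only on $x$, the factor $\Lambda$ in \eqref{key} can be dropped.
\end{lemma}

\noindent\emph{Proof.}
Here $O(\lambda)$ denotes a term whose $L^2(\Omega)$ norm is at most $C\lambda$. By \eqref{reg1} and \eqref{propE}, the quantities $\nabla\uu$, $|\uu||\nabla k|$ and $|\uu||\nabla m|$ are $O(Z)$. Since $\uu\cdot\nabla\rho\in H^1_0(\Omega)$, Hardy's inequality shows that
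\begin{equation}\label{hardy}
E\,\uu\cdot\nabla\rho=\rho E\,\frac{\uu\cdot\nabla\rho}{\rho}=O(\ep Z).
\end{equation}
We will also use that $E\bigl|1-|\nabla\rho|^2\bigr|\le C\rho E\le C\ep$.

The matrix $\sigma S$ is antisymmetric and has entries in $H^1_0(\Omega)$. Hence $\TT\in\HH$. Moreover $|\sigma|\le C\ep$ and $|\nabla\sigma-E\nabla\rho|\le C\ep|\nabla k|$. Therefore
\[
\TT=E\bigl(|\nabla\rho|^2\uu-(\uu\cdot\nabla\rho)\nabla\rho\bigr)+O(\ep Z)=E\uu+O(\ep Z),
\]
which is \eqref{theta}.

The field $\UU=(1-E)\uu$ belongs to $H^1_0(\Omega)^d$. By \eqref{propE} and \eqref{hardy},
\begin{equation}\label{gradU}
\ep\nabla\UU=kE\,\uu\otimes\nabla\rho+O(\ep Z),\qquad\nabla\cdot\UU=-\uu\cdot\nabla E=O(Z).
\end{equation}
We correct its divergence with Bogovskii's operator, in the following form \cite[Theorem 10.11]{FN}. If $\bg\in L^2$, $\nabla\cdot\bg\in L^2$ and $\bg\cdot\nn=0$ on $\Gamma$, then there is $\boldsymbol y\in H^1_0(\Omega)^d$ with
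\[
\nabla\cdot\boldsymbol y=\nabla\cdot\bg,\qquad\|\boldsymbol y\|\le C\|\bg\|,\qquad\|\nabla\boldsymbol y\|\le C\|\nabla\cdot\bg\|.
\]
Choose $\bg=\TT-E\uu$, whose divergence is $\nabla\cdot\UU$. Then $\WW=\UU-\boldsymbol y$ lies in $\VV$, and
\begin{equation}\label{WU}
\|\WW-\UU\|+\ep\|\nabla(\WW-\UU)\|\le C\ep Z.
\end{equation}

We claim that $\WW$ almost solves the Brinkman equation. Replacing $m_\nu,\eta_\nu$ by $m,\eta$ in the leading terms, we obtain from \eqref{gradU} and \eqref{WU}
\begin{align*}
\ep m_\nu\nabla\WW&=mkE\,\uu\otimes\nabla\rho+O(\ep Z+\Lambda\|\psi\|),\\
\eta_\nu\WW&=\eta(1-E)\uu+O(\ep Z+\Lambda\|\psi\|).
\end{align*}
Since $mk^2=\eta$, we also have
\[
-\ep\sum_j\partial_j(mkE\,\partial_j\rho\;\uu)=mk^2|\nabla\rho|^2E\uu+O(\ep Z)=\eta E\uu+O(\ep Z).
\]
Integrating by parts, we conclude that for all $\ww\in\VV$
\[
\bigl|\ep^2(m_\nu\nabla\WW,\nabla\ww)+(\eta_\nu\WW,\ww)-(\eta\uu,\ww)\bigr|\le C(\ep Z+\Lambda\|\psi\|)(\|\ww\|+\ep\|\nabla\ww\|).
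\]
On the other hand, \eqref{w2} for the two solutions gives
\begin{equation}\label{diffB}
\ep^2(m_\nu\nabla\uu_\nu,\nabla\ww)+(\eta_\nu\uu_\nu,\ww)-(\eta\uu,\ww)=(\bff(\ff_\nu)-\bff(\ff),\ww),
\end{equation}
and the right-hand side is at most $C\|\psi\|\|\ww\|$. Subtract, take $\ww=\uu_\nu-\WW$, and use \eqref{WU}. This proves \eqref{key}. The factor $\Lambda$ in front of $\|\psi\|$ came only from $m_\nu-m$ and $\eta_\nu-\eta$.\fine

\subsection{Proof of Theorem \ref{t:rate}}
\emph{Step 1: proof of \eqref{rate1}.}
We apply \eqref{dual} with $\vv=\rr-E\uu$. The term $E\uu$ is in general of order $\ep^{1/2}$ in $L^2$. When it is tested against $\nabla\xi$, however, \eqref{layer} gives the better bound
\[
|(\ff_\nu E\uu,\nabla\xi)|\le C\Lambda\int_\Omega E|\nabla\xi|\le C\ep\Lambda\|\psi\| .
\]
Together with \eqref{key} and Young's inequality, this yields
\[
\dert\|\psi\|_\#^2+c_0\|\psi\|^2\le C\Lambda^2\|\psi\|_\#^2+C\ep Z\|\psi\|_\#+C\ep^2\Lambda^2 .
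\]
Multiply by $\exp(-C\int_0^t\Lambda^2)$, integrate, and bound the middle term using the supremum of $\|\psi\|_\#$. For every $\tau\le T$ we find
\begin{equation}\label{small}
\sup_{t\le\tau}\|\psi\|_\#^2+\int_0^\tau\|\psi\|^2\le C\bigl(\delta^2+\ep^2\omega(\tau)\bigr),\qquad
\omega(\tau)=\Bigl(\int_0^\tau Z\Bigr)^2+\int_0^\tau\Lambda^2 .
\end{equation}
By Proposition \ref{p:reg}, $\omega(T)\le C$ and $\omega(\tau)\to0$ as $\tau\to0$. In particular \eqref{rate1} holds.

\medskip\noindent\emph{Step 2: proof of \eqref{rate2}.}
We have $\|E\uu\|^2\le C\ep\Lambda^2$ by \eqref{layer}, and $\|\rr\|\le C$ by \eqref{unif}. Thus \eqref{key} and \eqref{small} give
\begin{equation}\label{rsmall}
\int_0^\tau\|\rr\|^2\le C\int_0^\tau\|\rr\|\le C\int_0^\tau(\ep Z+\Lambda\|\psi\|)\le C\bigl(\delta+\ep\,\omega(\tau)^{1/2}\bigr),
\end{equation}
and \eqref{rate2} follows. If $m,\eta$ depend only on $x$, then $\|\rr\|\le C\min\{1,\ep Z\}+C\|\psi\|$. Hence $\|\rr\|^2\le C\ep Z+C\|\psi\|^2$, which gives the variant with $\delta^2$.

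\medskip\noindent\emph{Step 3: proof of \eqref{rate3}.}
Now $\delta=0$ and $\bar\psi=0$. Fix $\tau>0$ and consider times $t>\tau$, where $\Lambda\le C_\tau$. The bound for $\rr$ follows from \eqref{key} and \eqref{rate1}. To estimate $\psi$, set
\[
\rr'=\uu_\nu-\uu+\TT=\rr+(\TT-E\uu)\in\HH .
\]
By Lemma \ref{l:layer}, $\|\rr'\|\le C_\tau\bigl(\ep(1+\|\nabla\ff\|)+\|\psi\|\bigr)$. We decompose
\[
\ff_\nu\uu_\nu-\ff\uu=\psi\uu_\nu+\ff\rr'-\ff\TT.
\]
The function $\rr'\cdot\nabla\ff$ has zero mean, and $S$ is antisymmetric. So, for smooth $\zeta$,
\[
(\ff\rr',\nabla\zeta)=-(\nabla\NN(\rr'\cdot\nabla\ff),\nabla\zeta),\qquad
-(\ff\TT,\nabla\zeta)=(\sigma S\nabla\ff,\nabla\zeta).
\]
Consequently
\begin{equation}\label{eqpsi}
\langle\psi_t,\zeta\rangle+(A(\ff_\nu)\nabla\psi+\bG,\nabla\zeta)=(\psi\uu_\nu,\nabla\zeta),
\end{equation}
where
\[
\bG=(A(\ff_\nu)-A(\ff))\nabla\ff+\bb(\psi)+\nabla\NN(\rr'\cdot\nabla\ff)-\sigma S\nabla\ff .
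\]
Elliptic regularity and the embedding $W^{1,33/17}(\Omega)\subset L^\kappa(\Omega)$ give
\[
\|\nabla\NN(\rr'\cdot\nabla\ff)\|_\kappa\le C\|\rr'\cdot\nabla\ff\|_{33/17}\le C\|\rr'\|\|\nabla\ff\|_{66}.
\]
Since $F''$ is locally Lipschitz and $|\sigma S|\le C_\tau\ep$, it follows that
\begin{equation}\label{estG}
\|\bG(t)\|_\kappa\le C_\tau\bigl(\ep+\|\psi(t)\|_\infty\bigr)\bigl(1+\|\nabla\ff(t)\|_{66}\bigr)^2 .
\end{equation}
The last factor is bounded in $L^\kappa(\tau,T)$ by \eqref{reg2}. In particular, \eqref{eqpsi} extends to all $\zeta\in V$.

If $\ff_0$ is Lipschitz, all of this holds for $\tau=0$. Then Lemma \ref{l:max}, with $w=\psi$ and $\psi(0)=0$, proves \eqref{rate3}.

In the general case let $\theta(t)=(t-\tau)^{\kappa/2}$ and $w=\theta\psi$. Then $w(\tau)=0$, and $w$ solves \eqref{eqpsi} with $\theta\bG-\theta'\nabla\NN\psi$ in place of $\bG$. We have $(\theta')^\kappa=C\theta^{\kappa-2}$ and, since $\kappa<6$, $\|\nabla\NN\psi\|_\kappa\le C\|\psi\|$. For any interval $I\subset(\tau,T)$, \eqref{rate1} therefore gives
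\[
\int_I\|\theta'\nabla\NN\psi\|_\kappa^\kappa\le C\int_I\|w\|^{\kappa-2}\|\psi\|^2\le C\ep^2\|w\|_{L^\infty(\Omega\times I)}^{\kappa-2}\le C\bigl(\ep+\|w\|_{L^\infty(\Omega\times I)}\bigr)^\kappa .
\]
Together with \eqref{estG}, this verifies \eqref{hypG} with $L=C_\tau$. Lemma \ref{l:max} bounds $w$ by $C_\tau\ep$ in $L^\infty(Q_\tau)\cap L^2(\tau,T;V)$. This is \eqref{rate3} with $2\tau$ in place of $\tau$, and $\tau$ is arbitrary.\fine

\section{Optimality of the rates}\label{s:opt}

\subsection*{Proof of Theorem \ref{t:sharp}}
\emph{Step 1: the velocity.}
By \eqref{rsmall} on $(0,\tau)$ and \eqref{rate3} on $(\tau,T)$,
\[
\frac1\ep\int_0^T\|\rr\|^2\le C\omega(\tau)^{1/2}+C_\tau\ep .
\]
Letting first $\ep\to0$ and then $\tau\to0$, we see that the left-hand side tends to zero. For a.e.\ $t$ we have $|\uu|^2\in W^{1,1}(\Omega)$, so that \eqref{layer} gives
\[
\frac1\ep\|E\uu\|^2\to\frac12\int_\Gamma k^{-1}|\uu|^2\,dS .
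\]
The convergence is dominated by $C\Lambda^2$. Since $\uu_\nu-\uu=\rr-E\uu$, we obtain \eqref{exact}.

\medskip\noindent\emph{Step 2: uniqueness for \eqref{l1}--\eqref{l3}.}
Let $(\chi,\zz)$ be the difference of two solutions. It solves the system without the boundary integrals. Then $\zz\in\HH$ by \eqref{l1}, $\|\zz\|\le C\Lambda\|\chi\|$ by \eqref{l2}, and $\bar\chi=0$ by \eqref{l3}. Moreover $\NN\chi\in L^2(\tau,T;V_2)\cap H^1(\tau,T;H)$ for each $\tau>0$. We may thus take $\zeta=\NN\chi$ and get
\[
\dert\|\chi\|_\#^2\le C\Lambda^2\|\chi\|_\#^2\qquad\text{on }(\tau,T).
\]
Gronwall's lemma and $\tau\to0$ give $\chi=0$. Hence $\zz=\mathbf 0$ as well.

\medskip\noindent\emph{Step 3: passage to the limit.}
Let $\chi_\ep=\psi/\ep$ and $\zz_\ep=\rr/\ep$. By \eqref{rate3}, \eqref{eqpsi} and \eqref{estG}, for every $\tau>0$ the family $\chi_\ep$ is bounded in
\[
L^\infty(Q_\tau)\cap L^2(\tau,T;V)\cap H^1(\tau,T;V'),
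\]
and $\zz_\ep$ is bounded in $L^2(Q_\tau)^d$. On $(0,\tau)$, the functions $\chi_\ep$ are uniformly small by \eqref{small}. By the Aubin-Lions lemma, any sequence $\ep\to0$ has a subsequence along which
\[
\chi_\ep\to\chi\ \text{ in }C([0,T];V')\cap L^2(Q_0),\qquad\zz_\ep\rightharpoonup\zz\ \text{ in }L^2(Q_\tau)^d\quad\forall\tau>0 .
\]
Clearly $\chi(0)=0$. We identify the limit on each $(\tau,T)$, where $\psi\to0$ uniformly.

Since $\uu_\nu-\uu\in\HH$, we have $(\zz_\ep,\nabla q)=\ep^{-1}(E\uu,\nabla q)$. From \eqref{w1}, for $\zeta\in V_2$,
\[
\dert(\chi_\ep,\zeta)-\Bigl(\frac{B(\ff_\nu)-B(\ff)}\ep,\Delta\zeta\Bigr)=(\nabla J*\chi_\ep+\chi_\ep\uu_\nu+\ff\zz_\ep,\nabla\zeta)-\frac1\ep(E\ff\uu,\nabla\zeta).
\]
Both terms containing $E$ converge to the boundary integrals in \eqref{l1} and \eqref{l3}. This follows from \eqref{layer}, and the convergence is dominated by a multiple of $\Lambda$. Also $\uu_\nu\to\uu$ in $L^2(Q_0)^d$. We thus obtain \eqref{l1} and \eqref{l3}.

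Next let $\ww\in\VV$ have compact support. Dividing \eqref{diffB} by $\ep$, we get
\[
(m_\nu\,\ep\nabla\uu_\nu,\nabla\ww)+\Bigl(\eta_\nu\zz_\ep-\frac{\eta_\nu E\uu}\ep+\frac{\eta_\nu-\eta}\ep\,\uu,\ww\Bigr)=\Bigl(\frac{\bff(\ff_\nu)-\bff(\ff)}\ep,\ww\Bigr).
\]
By \eqref{rate3} and \eqref{gradU}, $\ep\nabla\uu_\nu\to0$ in $L^2(Q_\tau)$. Also $E/\ep\to0$ uniformly on the support of $\ww$. This gives \eqref{l2} for such $\ww$, and then for all $\ww\in\HH$ by density. By Step 2, the whole family converges.

\medskip\noindent\emph{Step 4: $\chi\equiv0$ if and only if $\Sigma=0$.}
If $\Sigma=0$, the boundary integrals vanish and $\chi\equiv0$ by Step 2.

For the converse we first show that $\mu(t)\in V_2$ for a.e.\ $t$. Time translates of $(\ff,\uu)$ are weak solutions. So \eqref{cd} and \eqref{unif} give, for small $h>0$,
\[
\int_\tau^{T-h}\|\ff(t+h)-\ff(t)\|^2\,dt\le C\|\ff(\tau+h)-\ff(\tau)\|_\#^2 .
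\]
For a.e.\ $\tau$, the map $\ff:[0,T]\to V'$ is differentiable at $\tau$. Dividing by $h^2$, we deduce that $\ff_t\in L^2(Q_\tau)$. Then $\ff_t+\uu\cdot\nabla\ff\in H$ for a.e.\ $t$, and \eqref{w1} gives $\mu(t)\in V_2$.

By \eqref{reg1} and \eqref{reg2}, both $\eta\uu$ and $\ff\nabla\mu$ are in $H^1(\Omega)^d$ for a.e.\ $t$. By Darcy's law their sum is a gradient. Hence
\begin{equation}\label{split}
\eta\uu=\nabla q-\ff\nabla\mu\qquad\text{for some }q\in H^2(\Omega).
\end{equation}
Now assume $\chi\equiv0$, and consider the functional
\[
\mathcal L(\ww)=(\zz,\ww)-\int_\Gamma k^{-1}\uu\cdot\ww\,dS,\qquad\ww\in H^1(\Omega)^d .
\]
For a.e.\ $t$, \eqref{l1} and \eqref{l3} say that $\mathcal L$ vanishes on $\nabla q$ for all $q\in H^2(\Omega)$, and on $\ff\nabla\zeta$ for all $\zeta\in V_2$. By \eqref{split}, $\mathcal L(\eta\uu)=0$. But $(\zz,\eta\uu)=0$ by \eqref{l2}. Therefore $\int_\Gamma k^{-1}\eta|\uu|^2\,dS=0$ for a.e.\ $t$, that is, $\Sigma=0$.\fine

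\subsection*{Proof of Proposition \ref{p:gen}}
Let $\zeta_h=\min\{1,\rho/h\}\in H^1_0(\Omega)$. Then $\int_\Omega\nabla\zeta_h\wedge\nabla p=0$. In \eqref{darcy}, for a.e.\ $t$, the field $\eta\uu$ is in $H^1$ and $\bff(\ff)$ is continuous on $\oO$. Letting $h\to0$, we find
\[
\int_\Gamma\nn\wedge\eta\uu\,dS=\mathcal C(\ff(t))\qquad\text{for a.e.\ }t .
\]
If $\ff_0$ is Lipschitz, then $\ff(t)\to\ff_0$ uniformly as $t\to0$, so $\mathcal C(\ff(t))\to\mathcal C(\ff_0)$. This proves the first assertion.

The map $\mathcal C$ is continuous and quadratic on $W^{1,\infty}(\Omega)$. Hence the set $\{\mathcal C\ne0\}$ is open, and it is dense unless $\mathcal C\equiv0$. Suppose that $\mathcal C\equiv0$. For $\phi_1\in C_c^\infty(\Omega)$ and $\phi_2\in C^\infty(\oO)$,
\[
0=\mathcal C(\phi_1+\phi_2)-\mathcal C(\phi_2)=\int_\Gamma\phi_2\;\nn\wedge(\nabla J*\phi_1)\,dS .
\]
As $\nabla J*\phi_1$ is continuous, it follows that for every $x\in\Gamma$
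\begin{equation}\label{parallel}
\nn(x)\wedge\nabla J=0\qquad\text{a.e.\ in }x-\Omega .
\end{equation}

Assume that $J$ is not a.e.\ constant on the connected open set $\Omega-\Omega$. By Fubini's theorem, $\Gamma\cap(\Gamma+y)$ has zero $(d-1)$-dimensional measure for a.e.\ $y\in\R^d$. So we can choose $y\in\Omega-\Omega$ with this property which is also a Lebesgue point of $\nabla J$, with $\boldsymbol e=\nabla J(y)\ne\mathbf 0$. Since $\nabla J$ is odd, \eqref{parallel} shows that $\nn(x)$ is parallel to $\boldsymbol e$ whenever $x\in\Gamma$ and $x-y$ or $x+y$ lies in $\Omega$. Thus $\Gamma\cap(\Omega+y)$ and $(\Gamma+y)\cap\Omega$ are locally hyperplanes orthogonal to $\boldsymbol e$.

Fix a unit vector $\boldsymbol e'\perp\boldsymbol e$. Start from any point of the nonempty bounded open set $D=\Omega\cap(\Omega+y)$ and move in the direction $\boldsymbol e'$ until $\partial D$ is first reached. This cannot happen on one of the two flat parts, since the line would then lie in $\Gamma$ or in $\Gamma+y$ slightly earlier. So it happens on $\Gamma\cap(\Gamma+y)$. The projection of this set along $\boldsymbol e'$ therefore contains the projection of $D$, which has positive $(d-1)$-dimensional measure. This contradicts the choice of $y$.\fine

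\end{document}
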